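\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Unique continuation for fractional operators]{On unique continuation for the fractional Schr\"odinger equation with variable coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-local operators, unique continuation, finite speed of propagation}
\subjclass[2020]{Primary: 35B60. Secondary: 35Q55, 35R11}

\begin{abstract}
We give a short proof of the global unique continuation theorem of Kenig, Pilod, Ponce and Vega for the fractional powers $L^\alpha$ of an elliptic operator with variable coefficients. On solutions of the wave equation, $L^\alpha$ acts as the one-dimensional fractional Laplacian in time. Finite speed of propagation and the Weierstrass approximation theorem then reduce the problem to classical interior unique continuation. We also reprove their well-posedness and unique continuation theorems for the fractional Schr\"odinger equation with a polynomial non-linearity in $u,\bar u$.
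\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
i\partial_tu+L^{\alpha}u+P(u,\bar u)=0,\qquad x\in\R^n,\ t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
and, above all, the unique continuation property of the operator $L^\alpha$ appearing in it. Here $\alpha\in(0,1)$, $P$ is a polynomial without constant or linear terms, and
\begin{equation}\label{defL}
Lv=-\Div(a(x)\nabla v)+c(x)v .
\end{equation}
This problem was studied by Kenig, Pilod, Ponce and Vega in \cite{KPPV}, where its physical background is described. Their central result is the unique continuation theorem for $L^\alpha$, Theorem \ref{T4} below, and our main purpose is to simplify its proof. We also prove the statements surrounding it, so that no result of \cite{KPPV} is used.

Throughout, the matrix $a=(a_{jk})$ is real and symmetric, and for some constants $\lambda,\Lambda>0$
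\begin{equation}\label{ell}
\lambda|\xi|^2\le a(x)\xi\cdot\xi\le\Lambda^2|\xi|^2,\qquad c(x)\ge0,\qquad x,\xi\in\R^n .
\end{equation}
The regularity of the coefficients is measured by an integer $J\ge1$:
\begin{equation}\label{J}
a_{jk}\in W^{J,\infty}(\R^n),\qquad c\in W^{J-1,\infty}(\R^n).
\end{equation}
In \cite{KPPV} it is also required that $a\in C^J$ and that $a(x)\to I$ as $|x|\to\infty$. We need neither condition.

\begin{theorem}\label{T1}
Assume \eqref{ell}--\eqref{J}, and let $\alpha\in(0,1)$ and $n/2<s\le J+1$. For each $R>0$ there is $T=T(R;s;L;P)>0$ such that, whenever $\|u_0\|_{s,2}<R$, the IVP \eqref{ivp} has exactly one solution in
$$
X_s(T)=C([-T,T]:H^s)\cap C^1([-T,T]:H^{s-2\alpha}).
$$
The map $u_0\mapsto u$ is real analytic from this ball of $H^s$ to $X_s(T)$.
\end{theorem}

Behind Theorem \ref{T1} lies the identification of the domains of the self-adjoint operators $L^\alpha$.

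\begin{theorem}\label{T2}
Assume \eqref{ell}--\eqref{J}. If $0\le2\alpha\le J+1$, then $D(L^\alpha)=H^{2\alpha}$ and
$$
\|f\|_{2\alpha,2}\sim\|f\|_2+\|L^\alpha f\|_2,\qquad f\in H^{2\alpha}.
$$
\end{theorem}

In particular, for $\alpha\in(0,1)$ and any $f\in L^2$, we can define $L^\alpha f\in H^{-2\alpha}$ by
\begin{equation}\label{weak}
\langle L^\alpha f,\psi\rangle=\langle f,L^\alpha\psi\rangle,\qquad\psi\in H^{2\alpha}.
\end{equation}
For $f\in H^{2\alpha}$ this is the usual $L^\alpha f$.

We turn to unique continuation, first for solutions of \eqref{ivp}.

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T1}, let
$$
u_1,u_2\in C([0,T]:H^s)\cap C^1([0,T]:H^{s-2\alpha})
$$
solve the equation in \eqref{ivp}. Suppose that, at some time $t^*\in[0,T]$, one has $u_1=u_2$ and $\partial_tu_1=\partial_tu_2$ in a non-empty open set $\Theta\subset\R^n$. Then $u_1=u_2$ in $\R^n\times[0,T]$.
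\end{theorem}

This follows from the main result, the global unique continuation property of $L^\alpha$.

\begin{theorem}\label{T4}
Assume \eqref{ell}--\eqref{J} with $J=1$, and let $\alpha\in(0,1)$ and $f\in L^2(\R^n)$. If
\begin{equation}\label{vanish}
f=0\quad\text{and}\quad L^\alpha f=0\qquad\text{in a non-empty open set }\Theta\subset\R^n,
\end{equation}
then $f\equiv0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} contain, respectively, Theorem 1.1, Theorem 1.5 with Corollary 2.8, Theorem 1.6 and Theorem 1.8 of \cite{KPPV}. Non-linearities involving $\nabla u$ (\cite[Theorem 1.3]{KPPV}) are not considered here.

\item In \cite{KPPV}, Theorem \ref{T4} is proved for $a\in C^2$ and $f\in H^{2\alpha}$. Remarks 1.9 and 4.7 of that paper suggest that $f\in H^\alpha$ and Lipschitz coefficients might suffice. Both cases are covered above.

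\item Theorem \ref{T4} extends to $f\in D(L^\alpha)$ with $\alpha=m+\beta$, $m\in\mathbb N$, $\beta\in(0,1)$. Since $L$ is local, one can apply it to $L^mf$ with exponent $\beta$, and $L$ is injective by \eqref{ell}.
\end{enumerate}
\end{remark}

For constant coefficients, Theorem \ref{T4} goes back to M. Riesz \cite{Ri}; see also \cite{SG,GSU}. For variable coefficients we know of three approaches.

The first goes through the degenerate elliptic extension problem of \cite{CS,ST}, with Carleman estimates \cite{Ru,GLX} or, for Lipschitz coefficients, a frequency function \cite{Yu}. The proof in \cite{KPPV} is of this kind. It consists of weighted energy estimates, a Carleman estimate in geodesic polar coordinates, a doubling inequality, and a blow-up to the constant coefficient case.

The second, which is the shortest we know for general $\alpha$, is the heat semigroup argument of Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU} and of Ghosh and Uhlmann \cite{GU}. A concise account is in \cite[Section 4]{Da}, and Lin and Liu \cite{LL} have a version with resolvents. One applies every integer power $L^k$ in $\Theta$ and arrives at a moment problem on a half-line. Off-diagonal exponential bounds and complex analysis show that this problem is determinate. As written, these arguments need smooth coefficients in $\Theta$. Under \eqref{J} with $J=1$, already $L^2\varphi$ may fail to be a function for $\varphi\in C_0^\infty$.

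The third, and the closest to ours, is Masuda's \cite{Ma}. It treats $\alpha=1/2$ by applying finite speed of propagation to $e^{it\sqrt L}f$. Burq and Zuily \cite{BZ} used waves in the same way for square roots of subelliptic operators, but turned to a different and more involved method for the other powers.

Our observation is that the wave equation handles all $\alpha\in(0,1)$ at once. If $v(t)=\cos(t\sqrt L)\varphi$, then $L^\alpha v=(-\partial_t^2)^\alpha v$. For $\varphi\in C_0^\infty(\Theta)$, finite speed of propagation therefore turns \eqref{vanish} into
$$
w=(-\partial_t^2)^\alpha w=0\quad\text{near }t=0,\qquad\text{where }w(t)=\langle f,v(t)\rangle .
$$
This is Riesz's problem for a bounded function of one variable, and the Weierstrass theorem gives $w\equiv0$. No decay estimate, no iterate $L^k\varphi$ and no complex analysis is involved.

The ingredients are classical. The use of finite speed and the concluding elliptic step follow Masuda. Writing functions of $L$ in terms of $\cos(t\sqrt L)$ is the technique of \cite{CGT}; see \cite{GMS} for wave equations in connection with fractional powers. The one-dimensional step is Riesz's moment argument; see \cite{BS} for a recent version based on the Stone--Weierstrass theorem. We have not found this reduction to one dimension in the literature.

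Section 2 proves Theorem \ref{T2} and Section 3 proves Theorem \ref{T1}, both by standard methods. Theorems \ref{T4} and \ref{T3} are proved in Section 4. For Theorem \ref{T4}, the only fact needed from the earlier sections is $D(L)=H^2$.

\subsection{Notation}
We write $H^s=H^s(\R^n)$, $\|f\|_{s,2}=\|(1-\Delta)^{s/2}f\|_2$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$ and its extension to dual pairs. The relation $A\sim B$ means that $C^{-1}B\le A\le CB$ for some constant $C$.

\section{Spectral theory for $L$}

We realize $L$ as the non-negative self-adjoint operator associated with the closed form
$$
q(u,v)=\int_{\R^n}\big(a\nabla u\cdot\nabla\bar v+c\,u\bar v\big)\,dx,\qquad u,v\in H^1 .
$$
Thus $A=(1+L)^{1/2}$ has domain $H^1$, and $\|Au\|_2\sim\|u\|_{1,2}$.

\subsection{Elliptic regularity}
The following is Nirenberg's difference quotient argument (see \cite[Section 6.3]{Ev}). No cut-off is needed on $\R^n$.

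\begin{lemma}\label{iso}
For $m=0,1,\dots,J$, the differential operator $1+L$ is an isomorphism from $H^{m+1}$ onto $H^{m-1}$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{J}, and the case $m=0$ is the Riesz representation theorem. Let $1\le m\le J$ and assume the case $m-1$. Given $g\in H^{m-1}$, we must show that the solution $u\in H^m$ of $(1+L)u=g$ lies in $H^{m+1}$. With $D_hu=(u(\cdot+h)-u)/|h|$,
$$
(1+L)D_hu=D_h(g-cu)+c\,D_hu+\Div\big((D_ha)\nabla u(\cdot+h)\big).
$$
Since $g-cu$ and $\nabla u$ belong to $H^{m-1}$, and $c$ and $D_ha$ are bounded in $W^{m-1,\infty}$, the right-hand side is bounded in $H^{m-2}$ uniformly in $h$. By the case $m-1$, $D_hu$ is bounded in $H^m$. Hence $u\in H^{m+1}$.
\end{proof}

In particular $D(L)=H^2$. So $C_0^\infty$ is a core, and $L$ is the operator considered in \cite{KPPV}.

\subsection{Proof of Theorem \ref{T2}}
Since $(1+\mu)^\alpha\sim1+\mu^\alpha$ for $\mu\ge0$, it is enough to show that
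\begin{equation}\label{scale}
D(A^\sigma)=H^\sigma,\qquad\|A^\sigma f\|_2\sim\|f\|_{\sigma,2},\qquad0\le\sigma\le J+1 .
\end{equation}
This is known for $\sigma=0,1$. As $D(A^{m+1})=(1+L)^{-1}D(A^{m-1})$, Lemma \ref{iso} gives it for every integer $\sigma\le J+1$.

For the other values we use the usual real interpolation formula (cf.\ \cite[Chapter 1]{LM}). If $B\ge1$ is self-adjoint, $\theta\in(0,1)$ and $f\in L^2$, then
\begin{equation}\label{K}
\int_0^\infty\inf_{g\in D(B)}\big(\|f-g\|_2^2+t\|Bg\|_2^2\big)\,\frac{dt}{t^{1+\theta}}=\frac{\pi}{\sin\pi\theta}\,\|B^\theta f\|_2^2,
\end{equation}
where the right-hand side is infinite if $f\notin D(B^\theta)$. Indeed, represent $B$ as multiplication by a function $b$. Pointwise minimization gives the density $tb^2(1+tb^2)^{-1}|f|^2$, and integration in $t$ gives \eqref{K}. The operators $B=A^{J+1}$ and $B=(1-\Delta)^{(J+1)/2}$ have the same domain and equivalent norms $\|Bg\|_2$. So the corresponding left-hand sides of \eqref{K} are comparable, which proves \eqref{scale}.\qed

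\subsection{The linear group}
By \eqref{scale} and duality, $A^\sigma:H^\sigma\to L^2$ is an isomorphism whenever $|\sigma|\le J+1$. Thus $|f|_\sigma=\|A^\sigma f\|_2$ is an equivalent norm on $H^\sigma$. The powers of $A$ commute with all functions of $L$, so the spectral theorem gives the following.

\begin{corollary}\label{group}
Let $\alpha\in(0,1)$ and $0\le s\le J+1$. Then $L^\alpha:H^s\to H^{s-2\alpha}$ is bounded. For $\sigma=s$ and $\sigma=s-2\alpha$, the operators $S(t)=e^{itL^\alpha}$ form a strongly continuous group of isometries of $(H^\sigma,|\cdot|_\sigma)$. If $f\in H^s$, then $\partial_tS(t)f=iL^\alpha S(t)f$ in $H^{s-2\alpha}$.
\end{corollary}

\section{Proof of Theorem \ref{T1}}

We run the classical contraction argument \cite{Se}, with the norm $|\cdot|_s$. Since $s>n/2$, the space $H^s$ is an algebra, stable under conjugation. Hence $F(u)=P(u,\bar u)$ is a continuous polynomial map of the real Banach space $H^s$, with $F(0)=0$. Let $M(\rho)$ be a Lipschitz constant for $F$ on $\{|u|_s\le\rho\}$, and let $Y=C([-T,T]:H^s)$.

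Differentiating $S(-t)u(t)$ in $H^{s-2\alpha}$, we see from Corollary \ref{group} that $u$ is a solution of \eqref{ivp} in $X_s(T)$ if and only if $u\in Y$ and
\begin{equation}\label{duh}
u(t)=\Psi(u_0,u)(t):=S(t)u_0+i\int_0^tS(t-t')F(u(t'))\,dt'.
\end{equation}
Let $|u_0|_s<R$, and choose $T$ with $TM(2R)\le1/2$. Then $\Psi(u_0,\cdot)$ maps the closed ball of radius $2R$ of $Y$ into its interior, with Lipschitz constant at most $1/2$. So it has a unique fixed point $u$ in that ball.

The map $\Psi$ is a continuous polynomial, and $I-D_u\Psi$ is invertible at the fixed point because $\|D_u\Psi\|\le1/2$. By the analytic implicit function theorem, $u\in Y$ depends analytically on $u_0$. The same is then true of $\partial_tu=iL^\alpha u+iF(u)\in C([-T,T]:H^{s-2\alpha})$.

Finally, let $u_1,u_2$ be two solutions on a compact interval which agree at some time $t^*$, and let $\rho$ bound $|u_1|_s$ and $|u_2|_s$. Formula \eqref{duh}, started at $t^*$, gives
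\begin{equation}\label{gron}
|(u_1-u_2)(t)|_s\le M(\rho)\,\Big|\int_{t^*}^t|(u_1-u_2)(t')|_s\,dt'\Big| .
\end{equation}
By Gronwall's lemma, $u_1=u_2$ on the whole interval.\qed

\section{Proof of Theorems \ref{T4} and \ref{T3}}

\subsection{Two facts about local equations}
Let $\varphi\in C_0^\infty(\R^n)$ and
\begin{equation}\label{defv}
v(t)=\cos(t\sqrt L)\,\varphi .
\end{equation}
Since $\varphi\in D(L)=H^2$, we have $v\in C(\R:H^2)\cap C^1(\R:H^1)\cap C^2(\R:L^2)$ and $\partial_t^2v=-Lv$. Moreover $v$ is even in $t$, and $v$ and $\partial_t^2v$ are bounded in $L^2$. The first fact is finite speed of propagation. We include the usual energy proof because the coefficients are not smooth.

\begin{lemma}\label{speed}
$\supp v(t)\subset\{x:\dist(x,\supp\varphi)\le\Lambda|t|\}$.
\end{lemma}

\begin{proof}
Let $d(x)=\dist(x,\supp\varphi)$, $\chi(r)=r_+^2/(1+r^2)$, and
$$
e=|\partial_tv|^2+a\nabla v\cdot\nabla\bar v+c|v|^2,\qquad E(t)=\int_{\R^n}\chi(d-\Lambda t)\,e\,dx .
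$$
The equation gives $\partial_te=2\Rea\Div(\partial_t\bar v\;a\nabla v)$. Therefore
$$
E'(t)=-\int_{\R^n}\chi'(d-\Lambda t)\big(\Lambda e+2\Rea(\partial_t\bar v\;a\nabla v\cdot\nabla d)\big)\,dx\le0,
$$
by the Cauchy--Schwarz inequality, since $\chi'\ge0$ and $a\nabla d\cdot\nabla d\le\Lambda^2$. As $E(0)=0$, we get $\partial_tv(t)=0$ in $\{d>\Lambda t\}$ for all $t\ge0$. Integrating in time gives the claim for $t\geq 0$, and $v$ is even.
\end{proof}

The second fact is interior unique continuation for uniformly elliptic equations. It is due to Aronszajn \cite{Ar} and Cordes \cite{Co}, and in the Lipschitz case to \cite{AKS}; see \cite[Section 17.2]{Ho}. The proof in \cite{KPPV} also ends by invoking it.

\begin{theorem}[\cite{AKS,Ho}]\label{classical}
Let $\Omega\subset\R^{n+1}$ be open and connected. Let $b$ be a real, symmetric, uniformly positive definite Lipschitz matrix function on $\Omega$, and let $V\in L^\infty(\Omega)$ be real. If $U\in H^2_{loc}(\Omega)$ solves $\Div(b\nabla U)=VU$ and vanishes in a non-empty open subset of $\Omega$, then $U\equiv0$.
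\end{theorem}

\subsection{Proof of Theorem \ref{T4}}
Fix $\varphi\in C_0^\infty(\Theta)$, let $v$ be as in \eqref{defv}, and put
$$
w(t)=\langle f,v(t)\rangle .
$$
This function is bounded, continuous and even.

\smallskip
\noindent\emph{Step 1: Reduction to one variable.}
By Lemma \ref{speed} there is $\delta>0$ such that, for $|t|<\delta$, the function $v(t)\in H^2$ has compact support in $\Theta$. It is therefore an $H^2$-limit of functions in $C_0^\infty(\Theta)$. So \eqref{vanish} and \eqref{weak} give
\begin{equation}\label{gap}
w(t)=0,\qquad\langle f,L^\alpha v(t)\rangle=0,\qquad|t|<\delta .
\end{equation}
For $\xi\ge0$ we have
$$
2\cos t\xi-\cos(t+r)\xi-\cos(t-r)\xi=2(1-\cos r\xi)\cos t\xi,
$$
and, by scaling, $\int_0^\infty2(1-\cos r\xi)\,r^{-1-2\alpha}\,dr=\gamma\,\xi^{2\alpha}$ for a constant $\gamma=\gamma(\alpha)$. The spectral theorem, with $\xi=\sqrt L$, yields
\begin{equation}\label{key}
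\gamma\,L^\alpha v(t)=\int_0^\infty\frac{2v(t)-v(t+r)-v(t-r)}{r^{1+2\alpha}}\,dr .
\end{equation}
The integral converges absolutely in $L^2$, because $v$ and $\partial_t^2v$ are bounded in $L^2$. Pairing \eqref{key} with $f$ and using \eqref{gap}, we obtain
\begin{equation}\label{oneD}
\int_{|\tau|\ge\delta}\frac{w(\tau)}{|\tau-t|^{1+2\alpha}}\,d\tau=0,\qquad|t|<\delta .
\end{equation}

\smallskip
\noindent\emph{Step 2: The function $w$ vanishes identically.}
Differentiate \eqref{oneD} $2k$ times at $t=0$. Since $w$ is even,
$$
\int_\delta^\infty w(\tau)\,\tau^{-2k}\,\frac{d\tau}{\tau^{1+2\alpha}}=0,\qquad k=0,1,2,\dots
$$
The function $\tau^{-2}\,\overline{w(\tau)}$ is continuous on $[\delta,\infty)$ and tends to $0$ at infinity. By the Weierstrass theorem on $[0,\delta^{-2}]$, it is a uniform limit of polynomials in $\tau^{-2}$. Hence $\int_\delta^\infty|w|^2\,\tau^{-3-2\alpha}\,d\tau=0$, and so $w\equiv0$ on $\R$.

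\smallskip
\noindent\emph{Step 3: Conclusion.}
Let $U(\cdot,y)=e^{-y\sqrt L}f$ for $y>0$. Then $U\in C^\infty((0,\infty):H^2)$ and
$$
\partial_y^2U+\Div_x(a\nabla_xU)=c\,U\qquad\text{in }\R^n\times(0,\infty).
$$
The identity $e^{-y\xi}=\frac1\pi\int_\R\frac{y\cos t\xi}{y^2+t^2}\,dt$, valid for $\xi\ge0$, gives
$$
\langle U(\cdot,y),\varphi\rangle=\frac1\pi\int_\R\frac{y\,w(t)}{y^2+t^2}\,dt=0 .
$$
As $\varphi\in C_0^\infty(\Theta)$ was arbitrary, $U=0$ in $\Theta\times(0,\infty)$. By Theorem \ref{classical}, $U\equiv0$. Letting $y\downarrow0$ we get $f=0$.\qed

\begin{remark}
Some local unique continuation has to enter any proof. If $Lf=\mu f$, then $L^\alpha f=\mu^\alpha f$, so Theorem \ref{T4} contains the classical statement that an eigenfunction of $L$ cannot vanish on an open set.
\end{remark}

\subsection{Proof of Theorem \ref{T3}}
Let $f=u_1(t^*)-u_2(t^*)\in H^s\subset L^2$. In $\Theta$ we have $f=0$, so the non-linear terms of the two equations agree there at time $t^*$. The time derivatives agree there as well. Subtracting the equations gives $L^\alpha f=0$ in $\Theta$. Theorem \ref{T4}, which applies even when $s<2\alpha$, shows that $f=0$. Then \eqref{gron} gives $u_1=u_2$ on $[0,T]$.\qed

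\end{document}
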